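# A short proof of the Borwein–Borwein–Straub theorem on Wigner limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borwein, Borwein and Straub proved that the Wigner limit of a positive definite quadratic form in $d$ variables equals its Epstein zeta function for $d/2-1<\operatorname{Re}s<d/2$. They also proved that the limit exists at $s=d/2-1$, and computed its jump there. We derive all of this from one identity, proved with a single Taylor estimate and the divergence theorem. The identity expresses the jump as a flux through the surface of a cube. We then show that the jump is positive for every form in $d\ge3$ variables, which answers a question of those authors.

## 1. Introduction

### The theorem

Let $A=(a_{ij})$ be a real symmetric positive definite $d\times d$ matrix, with $d\ge1$, and let $Q(x)=x^TAx$. Write $\|x\|=\max_i|x_i|$. Let $S=\{\|x\|=1\}$ be the surface of the cube $[-1,1]^d$, with outward unit normal $\nu$. Integrals over $S$ use surface measure (counting measure if $d=1$). Throughout, $N\ge0$ is an integer, $n$ runs over $\mathbb Z^d$, and
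$$R=N+\tfrac12,\qquad s_0=\tfrac d2-1 .$$

The Epstein zeta function is $Z(s)=\sum_{n\ne0}Q(n)^{-s}$ for $\operatorname{Re}s>d/2$, and is defined elsewhere by analytic continuation. For $\operatorname{Re}s<d/2$ put
$$\sigma_N(s)=\sum_{0<\|n\|\le N}Q(n)^{-s}-\int_{\|x\|\le R}Q(x)^{-s}\,dx .$$
The *Wigner limit* is $\sigma(s)=\lim_{N\to\infty}\sigma_N(s)$, when this exists. Finally, let
$$V(s)=\int_S\frac{\operatorname{tr}(A)\,Q(x)-2(s+1)\,x^TA^2x}{Q(x)^{s+2}} .$$

**Theorem 1** (Borwein–Borwein–Straub [2, Theorems 4.2 and 4.4]).

(a) *For $s_0<\operatorname{Re}s<d/2$, the limit $\sigma(s)$ exists and equals $Z(s)$.*

(b) *The limit $\sigma(s_0)$ exists, and*
$$\sigma(s_0)+\frac{s_0}{24}V'(s_0)=Z(s_0)=\lim_{\varepsilon\to0^+}\sigma(s_0+\varepsilon).$$

(c) *If $A=I$, then*
$$\sigma(s_0)-Z(s_0)=\frac{\pi^{d/2}}{6\,\Gamma(d/2-1)} .$$
*In this case $\sigma$ is therefore discontinuous at $s_0$ when $d\ge3$.*

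### Earlier work

Borwein, Borwein and Shail [1] treated $d=2$, and also $d=3$ with $A=I$, where they found the jump $\pi/6$. The proof in [2] is the only one we know of the full theorem. We compare it with ours in Section 3.

A shift at the Coulomb exponent $s_0$ also occurs in the theory of jellium. See Lewin and Lieb [6, Appendix B] and Lewin [5, Lemma 31]. The argument in [6] assumes that the lattice cell has no quadrupole moment, so that the sum over cells converges absolutely. For the parallelepiped cells of Theorem 1, that assumption holds only when $A$ is a multiple of $I$.

There are also general multidimensional Euler–Maclaurin expansions, due to Lyness [7], Guillemin, Sternberg and Weitsman [4], and Buchheit and Keßler [3], among others. Formula (1) below is an expansion of this kind, but its proof needs none of that theory.

### What is new

Our main contribution is a short, self-contained proof of Theorem 1. Define the entire functions
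$$U(s)=\int_S Q(x)^{-s},\qquad F(s)=\int_S\frac{Ax\cdot\nu}{Q(x)^{s+1}} .$$
The proof gives the following more precise statement.

**Theorem 2.** *The function $Z$ continues holomorphically to $\{\operatorname{Re}s>d/2-2,\ s\ne d/2\}$. Locally uniformly in the strip $d/2-2<\operatorname{Re}s<d/2$,*
$$\sigma_N(s)=Z(s)+\frac{s}{12}F(s)\,R^{d-2-2s}+O\big(R^{d-4-2\operatorname{Re}s}\big).\tag{1}$$
*Moreover, for all $s\in\mathbb C$,*
$$V(s)=(d-2-2s)F(s).\tag{2}$$

Formula (1) explains the jump. The factor $R^{d-2-2s}$ tends to $0$ when $\operatorname{Re}s>s_0$, and equals $1$ when $s=s_0$.

Problem 4.5 of [2] asks whether $V'(s_0)$ can vanish. Its authors speculate, from examples, that $V'(s_0)$ is always negative. We know of no earlier answer. The flux $F$ leads to one.

**Theorem 3.** *If $d\ge2$, then $V'(s_0)<0$ for every $Q$. If $d\ge3$ and $\lambda$ is the least eigenvalue of $A$, then*
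$$0<\lambda J\le\sigma(s_0)-Z(s_0)\le\big(\max_i a_{ii}\big)J,\qquad\text{where } J=\frac{\pi^{d/2}}{6\,\Gamma(d/2-1)\sqrt{\det A}} .$$

Theorem 3 is proved in Section 4 and is not used for Theorems 1 and 2.

We borrow three ideas. Comparing the sum with the integral cell by cell comes from [1, 2]. The correction $-\Delta f/24$ is the classical first Euler–Maclaurin correction to the midpoint rule. Continuing a zeta function by approximating its tail is classical for $\zeta(s)$, and a multidimensional form of the idea appears in [4].

## 2. The proof

We use polar coordinates adapted to the cube: $x=r\omega$ with $r=\|x\|$ and $\omega\in S$, so that $dx=r^{d-1}\,dr\,d\omega$.

On $\mathbb R^d\setminus\{0\}$ put $f=Q^{-s}$ and $X=Q^{-s-1}Ax$. These are homogeneous of degrees $-2s$ and $-2s-1$. Since $\nabla Q=2Ax$, we have $\nabla f=-2sX$, and $\operatorname{div}X$ is the integrand defining $V$. Thus, with $\Delta$ the Laplacian,
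$$\Delta f=-2s\operatorname{div}X,\qquad V(s)=\int_S\operatorname{div}X,\qquad F(s)=\int_SX\cdot\nu .$$

### Proof of Theorem 2

**Step 1: one cell.** Let $C=[-\frac12,\frac12]^d$. Every polynomial $p$ of degree at most $3$ satisfies
$$p(0)=\int_C\Big(p-\frac{\Delta p}{24}\Big)dx .\tag{3}$$
This is clear for $p=1$. For $p=x_i^2$ it reads $0=\frac1{12}-\frac2{24}$. Every other monomial of degree at most $3$ is odd in some variable, so both sides vanish.

For $n\ne0$ define the entire function
$$e_n(s)=f(n)-\int_{n+C}\Big(f-\frac{\Delta f}{24}\Big)dx=f(n)-\int_{n+C}\Big(f+\frac s{12}\operatorname{div}X\Big)dx .\tag{4}$$
Let $p$ be the cubic Taylor polynomial of $f$ at $n$. By (3), the middle expression in (4) is unchanged when $f$ is replaced by $f-p$. By Taylor's theorem, $f-p$ and $\Delta(f-p)$ are bounded on $n+C$ by a constant, depending only on $d$, times the largest modulus there of a fourth derivative of $f$. These derivatives are homogeneous of degree $-2s-4$, and $\frac12\|n\|\le\|x\|\le\frac32\|n\|$ on $n+C$. Hence
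$$e_n(s)=O\big(\|n\|^{-2\operatorname{Re}s-4}\big),$$
locally uniformly in $s$.

There are $O(k^{d-1})$ lattice points with $\|n\|=k$. So the series $E_N(s)=\sum_{\|n\|>N}e_n(s)$ is holomorphic in $\operatorname{Re}s>d/2-2$, and locally uniformly there,
$$E_N(s)=O\big(R^{d-4-2\operatorname{Re}s}\big).\tag{5}$$

**Step 2: add up the cells.** Let $\operatorname{Re}s>d/2$, so that the sums and integrals in this step converge absolutely. We have
$$\int_{\|x\|\ge R}f\,dx=-\frac{U(s)R^{d-2s}}{d-2s},\qquad\int_{\|x\|\ge R}\operatorname{div}X\,dx=-F(s)R^{d-2-2s}.\tag{6}$$
The first formula follows from polar coordinates. The second is the divergence theorem, since the outward flux of $X$ through $\{\|x\|=r\}$ is $F(s)r^{d-2-2s}$, which tends to $0$ as $r\to\infty$.

In polar coordinates the second integral equals $-V(s)R^{d-2-2s}/(d-2-2s)$. This proves (2) for $\operatorname{Re}s>d/2$, and hence for all $s$, because both sides of (2) are entire.

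The cells $n+C$ with $\|n\|>N$ tile the region $\|x\|\ge R$. Summing (4) over them and using (6) gives
$$\boxed{\;Z(s)=\sum_{0<\|n\|\le N}Q(n)^{-s}-\frac{U(s)R^{d-2s}}{d-2s}-\frac s{12}F(s)R^{d-2-2s}+E_N(s).\;}\tag{7}$$

**Step 3: continue in $s$.** The right side of (7) is holomorphic on the connected set $\{\operatorname{Re}s>d/2-2,\ s\ne d/2\}$. It therefore continues $Z$ to this set, and (7) holds there for every $N$. When $\operatorname{Re}s<d/2$, polar coordinates give
$$\frac{U(s)R^{d-2s}}{d-2s}=\int_{\|x\|\le R}f\,dx .$$
So the first two terms on the right of (7) make up $\sigma_N(s)$, and (1) follows from (5). ∎

### Proof of Theorem 1

(a) For $s_0<\operatorname{Re}s<d/2$, the last two terms of (1) tend to $0$.

(b) At $s=s_0$, formula (1) shows that $\sigma(s_0)$ exists, and (2) gives $V'(s_0)=-2F(s_0)$. Together they give
$$\sigma(s_0)-Z(s_0)=\frac{s_0}{12}F(s_0)=-\frac{s_0}{24}V'(s_0).\tag{8}$$
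Also $\sigma(s_0+\varepsilon)=Z(s_0+\varepsilon)\to Z(s_0)$, by (a) and the continuity of $Z$ at $s_0$.

(c) In polar coordinates the Gaussian integral reads
$$\frac{\pi^{d/2}}{\sqrt{\det A}}=\int_{\mathbb R^d}e^{-Q(x)}dx=\int_S\int_0^\infty e^{-r^2Q(\omega)}r^{d-1}\,dr\,d\omega=\frac{\Gamma(d/2)}2\,U(d/2).\tag{9}$$
If $A=I$, then $Ax\cdot\nu=1$ on $S$, so $F(s_0)=U(d/2)=2\pi^{d/2}/\Gamma(d/2)$. Substitute this in (8) and use $s_0/\Gamma(d/2)=1/\Gamma(d/2-1)$. For $d=2$, both sides of this last equality are $0$. ∎

## 3. Comparison with the original proof

In [2], the second-order Taylor term is evaluated at the lattice points. This produces a second lattice sum, which must then be analysed at the edge of its region of convergence. In (4) the same term sits under the integral sign. There it adds up exactly over the cells, and since it is a divergence, only a boundary term remains. This removes the following parts of the original argument.

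| Step in [2] | In the present proof |
|---|---|
| Meromorphic continuation of the integral by comparison with an ellipsoid (Proposition 2.1) | The integral is an explicit term of (7). |
| A separate convergence and continuation argument for the open strip (Proposition 3.1) | The strip and the point $s_0$ are both read off from (1). |
| Riemann-sum approximation, with an error bound, on the faces of each cubical shell (proofs of Theorems 4.2 and 4.4) | Not needed, because (6) is exact. |
| A trace formula for surface integrals, proved by a change of variables and residues, to show $V(s_0)=0$ (Lemma 2.5) | Not needed. The vanishing is visible in (2). |
| Extraction of $\zeta(2s-d+3)$, cancellation of its pole against the zero of $V$, and comparison of two orders of limits | Set $s=s_0$ in (1). |

The present proof does not assume the analytic continuation of any zeta function. It also gives the rate $\sigma_N(s_0)=\sigma(s_0)+O(N^{-2})$.

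## 4. The sign of the jump

This section uses one outside result.

**Prékopa's theorem** [8, Theorem 6]. *If $G(t,y)$ is log-concave on $\mathbb R\times\mathbb R^m$ and $D\subset\mathbb R^m$ is convex, then $t\mapsto\int_DG(t,y)\,dy$ is log-concave.*

### Proof of Theorem 3

Let $d\ge2$, and let $S_i$ be the face of $S$ on which $x_i=1$. We claim that
$$\lambda\int_{S_i}Q^{-d/2}\le\int_{S_i}(Ax)_i\,Q^{-d/2}\le a_{ii}\int_{S_i}Q^{-d/2}.\tag{10}$$
The integrands of $F$ and $U$ are invariant under $x\mapsto-x$, so opposite faces contribute equally. Summing (10) over $i$ therefore gives
$$\lambda\,U(d/2)\le F(s_0)\le\big(\max_ia_{ii}\big)\,U(d/2).$$
Hence $V'(s_0)=-2F(s_0)<0$. For $d\ge3$ we have $s_0>0$, and the bounds on the jump follow from (8) and (9).

It remains to prove (10). We may take $i=1$. Write $x=(t,y)$ and $D=[-1,1]^{d-1}$.

*Lower bound.* The form $P(t,y)=Q(t,y)-\lambda t^2$ is positive semidefinite, hence convex. Fix $u>0$. By Prékopa's theorem, the smooth positive function
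$$h(t)=\int_De^{-uP(t,y)}\,dy$$
is log-concave. It is even, because $D=-D$ and $P(-t,-y)=P(t,y)$. Therefore $h'(1)\le0$. Since $\partial_tP=2((Ax)_1-\lambda t)$ and $P=Q-\lambda$ on $S_1$, this says that
$$\int_{S_1}\big((Ax)_1-\lambda\big)\,e^{-uQ}\ge0 .$$
Multiply by $u^{d/2-1}/\Gamma(d/2)$ and integrate over $u>0$. Fubini's theorem applies because $Q\ge\lambda$ on $S_1$. The factor $e^{-uQ}$ becomes $Q^{-d/2}$, which gives the lower bound.

*Upper bound.* On $S_1$ we have $(Ax)_1=a_{11}+\ell(y)$, where $\ell$ is linear and $Q(1,y)-Q(1,-y)=4\ell(y)$. Pairing $y$ with $-y$ gives
$$\int_D\ell(y)\,Q(1,y)^{-d/2}\,dy=\frac12\int_D\ell(y)\Big[Q(1,y)^{-d/2}-Q(1,-y)^{-d/2}\Big]dy\le0,$$
because the bracket has the opposite sign to $\ell(y)$. This is the upper bound. ∎

When $A$ is a multiple of $I$, the two bounds in Theorem 3 coincide, so both are attained.
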